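\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{How Far Treewidth Can Be Beaten in Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider optimizing a linear function over variables with a fixed finite domain, subject to constraints whose intersection graph has treewidth $k$. The problem can be solved, and written as a linear program, at cost $2^{O(k)}$ times a polynomial. Existing lower bounds suggest that this exponent is the right one for every graph. We show that it is not. First, we construct graphs of treewidth $k$ on $O(k)$ vertices on which \emph{every} such problem has an exact linear formulation of size $2^{k/(\log k)^{1/2-o(1)}}$, and can be solved in that time. The same running time holds for approximating polynomial optimization problems on these graphs. Second, we prove that the power $1/2$ is optimal among all graphs of linear treewidth, even for semidefinite formulations. We also characterize the graph families on which all binary constraint systems have formulations of subexponential size. The deciding parameter is the treewidth of the subgraphs of bounded degree.
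\end{abstract}

\section{Introduction}

Treewidth \cite{RS} is the standard measure of how well a problem on a graph decomposes along small separators.

\begin{Def}
The \emph{treewidth} $tw(G)$ of a graph $G$ is the least $k$ for which $G$ is a subgraph of a chordal graph with no clique on $k+2$ vertices.
\end{Def}

It enters optimization through the pattern in which variables interact.

\begin{Def}
The \emph{intersection graph} of a constraint system has the variables as its vertices. Two of them are adjacent when some constraint involves both.
\end{Def}

If this graph has treewidth $k$ and the domain is fixed, dynamic programming optimizes any linear function with exponent $O(k)$. The convex hull of the solutions has an extended formulation with the same exponent \cite{KK}, and so does the approximation of polynomial optimization problems \cite{BM}.

A long line of work asks whether any graph admits something better. For constraint satisfaction with unbounded domains, Grohe \cite{Grohe} showed that bounded treewidth is necessary for polynomial time. Marx \cite{Marx} showed that no graph family improves the exponent by more than a factor $\log k$. Chandrasekaran, Srebro and Harsha \cite{CSH} proved a hardness result for inference with binary variables. All of these rest on complexity assumptions.

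Faenza, Mu\~noz and Pokutta \cite{FMP} brought the question to optimization. They proved that approximating quadratically constrained problems takes time superpolynomial in $k$ on every efficiently enumerable family of unbounded treewidth, unless $NP\subseteq BPP$. They also proved that such families carry 0/1 sets of semidefinite extension complexity $2^{k^{\Omega(1)}}$. For correlation polytopes, Aboulker et al.\ \cite{AFHMS} obtained the linear extension complexity bound $2^{\Omega(k)}$ in proper minor-closed classes and conjectured it for all graphs.

\subsection*{Contribution}

We study two questions that these results leave open.

\begin{enumerate}
\item The first is the quantitative form of the question in \cite{FMP}.
\begin{center}\emph{Does every graph of treewidth $k$ carry a problem of complexity $2^{\Omega(k)}$?}\end{center}
For linear objectives and fixed domains the answer is no, both for algorithms and for extended formulations. Main Theorem \ref{main:upper} gives graphs on which every instance has complexity
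\[ 2^{O\left(k(\log\log k)^5/\sqrt{\log k}\right)}. \]
The formulations are exact and the guarantee is worst-case. To our knowledge, no family with exponent $o(k)$ was known.

The structure we exploit is a collection of cuts, each meeting every fixed edge set in a small fraction on average. Such cuts can coexist with linear treewidth when degrees are large. The main step is a sparsification lemma for random graphs that removes the large degrees at negligible cost.

\item Once treewidth can be beaten, the size of the possible gain matters.
\begin{center}\emph{How much can be saved?}\end{center}
For graphs of linear treewidth we determine the answer: a factor $(\log k)^{1/2+o(1)}$ in the exponent. By Main Theorem \ref{main:lower}, every such graph carries an instance over a fixed domain with semidefinite extension complexity at least $2^{k/(\log k)^{1/2+\theta}}$, for any prescribed $\theta>0$. This bound is unconditional.
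\end{enumerate}

We also identify the structure that decides whether all binary constraint systems on a family of $n$-vertex graphs have formulations of size $2^{o(n)}$ (Theorem \ref{thm:char}). They do exactly when all subgraphs of bounded degree have treewidth $o(n)$.

\subsection*{Outline}
Section \ref{sec:notation} fixes notation. Sections \ref{sec:upper} and \ref{sec:lower} answer the two questions in turn. Each states its result, discusses the closest work, and then gives the proof. Section \ref{sec:related} contains the characterization, an explicit family, and the limits of our results.

\section{Notation}\label{sec:notation}

We write $[q]=\{1,\dots,q\}$, and $\log$ has base 2. Given $G=(V,E)$ and a domain $[q]$, a \emph{literal} is a pair $(v,c)\in V\times[q]$. An assignment $x\in[q]^V$ \emph{satisfies} it if $x_v=c$. An \emph{instance on $G$} consists of a set of \emph{forbidden} literals and a set of \emph{conflicts}, which are pairs of literals on adjacent vertices. A \emph{solution} satisfies no forbidden literal, and never satisfies both literals of a conflict.

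For the solution set $S$, let $P(S)\subseteq\mathbb R^{V\times[q]}$ be the convex hull of the indicator vectors of the satisfied literals. For $q=2$ it is affinely isomorphic to the convex hull of the 0/1 set $S$.

The variables of any constraint form a clique of the intersection graph. So \emph{if $G$ is triangle-free, every constraint system over $[q]$ whose intersection graph lies in $G$ is an instance on $G$}.

The linear and semidefinite extension complexities $xc(P)\ge xc_{SDP}(P)$ are the least $r$ for which $P$ is an affine image of an affine section of $\mathbb R^r_+$, respectively of the cone $\mathbb S^r_+$ of positive semidefinite matrices. Neither increases under affine maps. The convex hull of polytopes $P_i$ has linear extension complexity at most $\sum_i(xc(P_i)+1)$ \cite{Balas}.

A \emph{separation} of a graph is a partition $(A,Z,B)$ of its vertices with no edge between $A$ and $B$. An $n$-vertex graph $G$ has a separation with $|Z|\le tw(G)+1$ and $|A|,|B|\ge n/3-|Z|$ \cite{RS}. We use $\sum_{i\le s}\binom Ni\le(eN/s)^s$ for $0<s\le N$. For matrices, $\|\cdot\|$ is the Frobenius norm.

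\section{Large treewidth need not force exponential complexity}\label{sec:upper}

The bound to beat is the following.

\begin{theorem}[\cite{KK}; see also \cite{BM}]\label{thm:known}
If $G$ has $n$ vertices and treewidth $k$, every instance on $G$ with domain $[q]$ has $xc(P(S))=O(nq^{k+1})$.
\end{theorem}

\begin{maintheorem}\label{main:upper}
For every large $k$ there is a bipartite graph $G_k$ of treewidth $k$, on $O(k)$ vertices, with the following property. Fix $q$. Every instance on $G_k$ with domain $[q]$ satisfies
\[ xc(P(S))\le T(k),\qquad\text{where } T(k)=2^{O\left(k(\log\log k)^5/\sqrt{\log k}\right)}. \]
Moreover, a deterministic algorithm builds this formulation and optimizes any linear function over $S$ in time $T(k)$ times a polynomial in the input size.
\end{maintheorem}

Constants in this section may depend on $q$, but the graphs do not. The algorithm is given the description of the graph from Section \ref{sec:graph}.

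The theorem extends to the setting of \cite{BM,FMP}. There one minimizes $c^Tx$ subject to polynomial constraints $f_i(x)\ge0$ of degree at most $\rho$, with each variable in $\{0,1\}$ or $[0,1]$. A point is \emph{$\epsilon$-feasible} if $f_i(x)\ge-\epsilon\|f_i\|_1$ for all $i$, where $\|f_i\|_1$ is the sum of the absolute values of the coefficients. Let $c_N$ be the part of $c$ on the continuous variables.

\begin{cor}
Fix $\rho\ge1$ and $\epsilon>0$. For every feasible problem of this kind with intersection graph contained in $G_k$, an $\epsilon$-feasible point of value at most $\mathrm{OPT}+\epsilon\|c_N\|_1$ can be found in time $T(k)$ times a polynomial.
\end{cor}
\begin{proof}
Round the continuous coordinates of an optimal point to multiples of $1/\lceil\rho/\epsilon\rceil$. Each monomial changes by at most $\epsilon$, and the objective by at most $\epsilon\|c_N\|_1$. The $\epsilon$-feasible grid points are the solutions of an instance on $G_k$ with $q=\lceil\rho/\epsilon\rceil+1$. Optimize over them.
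\end{proof}

\begin{remark}
Take disjoint copies of $G_k$ with $N$ vertices in total, where $k=\lceil\log N\,(\log\log N)^{1/3}\rceil$. The treewidth is superlogarithmic in $N$. Yet all the problems above are solvable in polynomial time on these graphs.
\end{remark}

\subsection{Related results on sparsification}

Rosenthal \cite{Ros} used hypercubes to beat treewidth for \emph{average-case} subgraph isomorphism. Cubes and proximity graphs are also familiar gap examples for vertex separators and vertex expansion \cite{FHL,KLT}. Our graphs have the same geometry.

The sparsification lemma \cite{IPZ} and the container method \cite{KW,Zamir} reduce an instance to instances of degree $O(D)$, at a cost of about $n/D$ in the exponent. This already beats treewidth, but it saves only $(\log k)^{1/4-o(1)}$; see Section \ref{sec:explicit}.

To reach the optimal saving we replace that cost by $n^{1-\Omega(1)}$. We first condition to remove correlations, as in correlation rounding \cite{RT}. We then describe the remaining conflicts by a short list of sampled solutions. A random graph has few edges inside any sparse relation with a short description. This last step is related to the entropy inequalities for random regular graphs in \cite{BSz}.

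\subsection{The graphs}\label{sec:graph}

Let $m$ be a large integer, and put
\[ \ell=\lceil\log m\rceil,\qquad a=2^\ell,\qquad w=2^{30m}. \]
Let $\Omega$ be a set of size $w/a$. Give each element a \emph{side} in $\{0,1\}$ and a \emph{position} in $\{0,1\}^m$, using all $2^{m+1}$ combinations equally often. Elements of $W=[a]\times\Omega$ inherit these labels. Two elements are \emph{eligible} if their sides differ and their positions are at Hamming distance at most $4\sqrt m$. Form a graph $H$ on $W$ by joining each eligible pair independently with probability $w^{-9/10}$.

For $1\le j\le i\le\ell$ let
\[ r_{ij}=180\,m\,2^{i+j},\qquad s_i=1440\,m\,2^iw . \]
Call $Q\subseteq W\times W$ \emph{$(i,j)$-simple} if
\[ Q=\{(u,v)\in U\times U':A_u\cap B_v=\emptyset\} \]
for some $U,U'\subseteq W$ and some sets $A_u,B_v\subseteq[r_{ij}]$ with $\sum_u|A_u|+\sum_v|B_v|\le s_i$.

\begin{lemma}\label{lem:H}
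With probability $1-o(1)$, the graph $H$ has these two properties.
\begin{enumerate}[(a)]
\item Every separation $(A,Z,B)$ has $\min(|A|,|B|)\le w/50+|Z|$.
\item Every $(i,j)$-simple set $Q$ with $|Q|\le w^{3/2}$ contains at most $400\,\ell\,2^iw$ pairs $(u,v)$ with $uv\in E(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $X,X'$ lie on opposite sides, each with at least $w/100$ elements. Each side has $f=w/2^{m+1}$ elements at each position. So $X$ has at least $f/100$ elements at each of at least $2^m/100$ positions, and likewise for $X'$. By the bounded differences inequality, two subsets of the cube of density at least $1/100$ are within distance $\sqrt{2m\ln100}\le4\sqrt m$. Hence there are at least $(f/100)^2$ eligible pairs between $X$ and $X'$. None is an edge with probability at most
\[ \exp\left(-(f/100)^2w^{-9/10}\right)=\exp\left(-\Omega(w^{31/30})\right). \]
There are at most $2^w$ choices of $(X,X')$, so with probability $1-o(1)$ all of them are joined by an edge.

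Now split $A=A_0\cup A_1$ and $B=B_0\cup B_1$ by side. One of $A_0,B_1$ has size below $w/100$, and so does one of $A_1,B_0$. Thus either $\min(|A|,|B|)\le w/50$, or $Z$ contains all but $w/50$ elements of one side. In the second case $|Z|\ge0.48w\ge\min(|A|,|B|)$.

(b) A simple set is specified by $U$, $U'$ and a subset of size at most $s_i$ of a ground set of size $2wr_{ij}=2^{j-2}s_i$. So there are at most $4^w2^{js_i}\le2^{2w+\ell s_i}$ simple sets. Let $M=200\,\ell\,2^iw$. A fixed set of at most $w^{3/2}$ pairs contains $M$ distinct edges with probability at most
\[ (ew^{3/5}/M)^M\le w^{-3M/10}=2^{-1800\,m\ell2^iw}. \]
A union bound over the simple sets and over $i,j$ applies. Each edge gives at most two ordered pairs.
\end{proof}

Fix such an $H$. Let $G$ have vertex set $[a]\times[a]\times\Omega$, again with labels inherited from $\Omega$. It has $n=aw$ vertices. Fixing the first coordinate gives a \emph{row}, and fixing the second gives a \emph{column}. Each of these $2a$ \emph{lines} is naturally a copy of $W$. Place a copy of $H$ on every line, and let $G$ be their union. Then $G$ is bipartite, and the ends of every edge have positions at distance at most $4\sqrt m$. The lines are there for the algorithm: they cover all edges, and each is small enough for exhaustive search.

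\begin{lemma}\label{lem:tw}
$tw(G)\ge n/30$.
\end{lemma}
\begin{proof}
Otherwise there is a separation with $|Z|\le n/25$ and $|A|,|B|\ge n/3-|Z|$. Label each line $A$ or $B$, according to which set it meets in more vertices. Call a vertex \emph{good} if it lies in the set named by both its row and its column. By Lemma \ref{lem:H}(a), at most $|Z|+2(n/50+|Z|)\le4n/25$ vertices are not good. So each of $A$ and $B$ contains at least $2n/15$ good vertices.

Let $x$ and $y$ be the fractions of rows and of columns labelled $A$. Then $xy\ge2/15$ and $(1-x)(1-y)\ge2/15$. By the AM--GM inequality, $x(1-y)+y(1-x)\ge4/15$. This is the fraction of vertices whose row and column have different labels. None of them is good, which contradicts $4/15>4/25$.
\end{proof}

\subsection{Proof of Main Theorem \ref{main:upper}}

We first work inside one line. We show that its solutions fall into few families, and that within a family each conflict can be assigned to a literal that is rarely satisfied. We then cut $G$ by a few position coordinates, and list the satisfied literals that are responsible for conflicts across the cut.

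\subsubsection{Removing negative correlations}

Let $N\subseteq[q]^W$ be nonempty. Write $p_\alpha$ for the fraction of $N$ satisfying the literal $\alpha$, and $p_{\alpha\beta}$ for the fraction satisfying both $\alpha$ and $\beta$. Call $\alpha$ \emph{light} if $p_\alpha\le1/a$, and \emph{heavy} otherwise. A pair of heavy literals is \emph{exceptional} if $p_{\alpha\beta}<p_\alpha p_\beta/2$. Call $N$ \emph{stable} if every literal lies in at most $w^{1/2}$ exceptional pairs.

\begin{lemma}\label{lem:pin}
Every nonempty $N$ has a stable subset $N'$ with $|N'|\ge2^{-w^{2/3}}|N|$. One can be found in time $q^{O(w)}$.
\end{lemma}
\begin{proof}
If $N$ is not stable, pick a literal $\alpha$ in more than $w^{1/2}$ exceptional pairs. Split $N$ according to whether $\alpha$ is satisfied. Both parts are nonempty. Repeat in each part, with its own frequencies, until all parts are stable. Output the largest part.

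Let $\Psi(N)=\sum_\beta p_\beta^2\in[0,w]$. In one split, weight the two parts by their relative sizes. The average of $\Psi$ then exceeds its old value by at least
\[ \sum_\beta p_\alpha\left(\frac{p_{\alpha\beta}}{p_\alpha}-p_\beta\right)^2\ge\kappa:=\frac{w^{1/2}}{4a^3}. \]
The average of $\log|\cdot|$ falls by a binary entropy, hence by at most 1. So $\Psi+\kappa\log|\cdot|$ does not decrease on one of the two parts. Following such parts, we reach a stable $N'$ with $\log(|N|/|N'|)\le w/\kappa\le w^{2/3}$.
\end{proof}

\subsubsection{Counting conflicts by sampling solutions}

\begin{lemma}\label{lem:count}
Let $N$ be a stable set of solutions of an instance on $H$. Then
\[ \sum\min(p_\alpha,p_\beta)\le800\,q^2\ell^3w, \]
where the sum is over the conflicts $\{\alpha,\beta\}$ with both literals heavy.
\end{lemma}
\begin{proof}
A heavy literal has \emph{level} $i\in[\ell]$ if $2^{-i}<p_\alpha\le2^{1-i}$. Fix $c,c'\in[q]$ and levels $j\le i$. Let $U$ be the set of $u$ for which $(u,c)$ has level $i$. Let $U'$ be the set of $v$ for which $(v,c')$ has level $j$. Draw $x^1,\dots,x^{r_{ij}}$ independently and uniformly from $N$, and put
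\[ A_u=\{t:x^t_u=c\}\quad(u\in U),\qquad B_v=\{t:x^t_v=c'\}\quad(v\in U'). \]
The expected total size of these sets is at most $r_{ij}w2^{2-j}=s_i/2$. If the pair $(u,c),(v,c')$ is not exceptional, then $A_u\cap B_v=\emptyset$ with probability at most
\[ (1-2^{-i-j-1})^{r_{ij}}\le e^{-90m}\le w^{-3}. \]
So in some outcome the total size is at most $s_i$, and only exceptional pairs give disjoint sets. In that outcome $Q=\{(u,v):A_u\cap B_v=\emptyset\}$ is $(i,j)$-simple, and $|Q|\le w^{3/2}$ by stability.

The samples are solutions. Hence each conflict $\{(u,c),(v,c')\}$ with $u\in U$ and $v\in U'$ gives a pair of $Q$ that is an edge of $H$. By Lemma \ref{lem:H}(b) there are at most $400\,\ell\,2^iw$ such conflicts. Each contributes at most $2^{1-i}$. Sum over $c,c',i,j$.
\end{proof}

\begin{Def}
A \emph{template} for an instance on $H$ consists of a set of \emph{marked} literals and, for each conflict with no marked literal, a choice of one of its two literals as its \emph{owner}. A solution $x$ \emph{fits} the template if it satisfies at most $4qw/a$ marked literals, and at most $3200\,q^2\ell^3w$ conflicts have an owner satisfied by $x$.
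\end{Def}

\begin{lemma}[Sparsification]\label{lem:templates}
For every instance on $H$ one can compute, in time $q^{O(w)}$, at most $2^{w^{3/4}}$ templates such that every solution fits one of them.
\end{lemma}
\begin{proof}
Let $N$ be the set of solutions that fit none of the templates chosen so far. If $N\neq\emptyset$, take $N'$ from Lemma \ref{lem:pin}. Mark the light literals of $N'$. Give each remaining conflict to its less frequent literal in $N'$, breaking ties arbitrarily.

A random member of $N'$ satisfies at most $qw/a$ marked literals on average. By Lemma \ref{lem:count} and Markov's inequality, at least half of $N'$ fits this template. So each round removes at least a $2^{-w^{2/3}-1}$ fraction of $N$. We start with at most $q^w$ solutions, so $2^{w^{3/4}}$ rounds suffice.
\end{proof}

\subsubsection{Assembling the formulation}

\begin{proof}[Proof of Main Theorem \ref{main:upper}]
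Consider an instance on $G$. Assign each conflict to a line whose copy of $H$ contains its edge. Apply Lemma \ref{lem:templates} to every line, with the conflicts assigned to it. Let $\tau$ be a choice of one template per line; there are at most $2^{2aw^{3/4}}$ choices. Call a literal marked if it is marked in the template of its row or its column. Every conflict with no marked literal has an owner, given by its line.

Choose $\lfloor m/\ell\rfloor$ disjoint \emph{blocks} $I\subseteq[m]$ of size $\ell$. Grouping the vertices by the restriction of their position to $I$ splits $G$ into $a$ \emph{parts} of size $w$. A conflict is \emph{cut} by $I$ if its two vertices lie in different parts. Each conflict is cut by at most $4\sqrt m$ blocks, which is at most a fraction $8\ell/\sqrt m$ of them.

Let $\Lambda(\tau,I)$ consist of the marked literals and the owners of the conflicts cut by $I$. For $Y\subseteq\Lambda(\tau,I)$, define the \emph{piece} $S(\tau,I,Y)\subseteq S$ by additionally forbidding
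\begin{itemize}
\item every literal of $\Lambda(\tau,I)\setminus Y$, and
\item every literal in conflict with a member of $Y$.
\end{itemize}

\emph{Each piece is a Cartesian product.} A conflict cut by $I$ contains some $\alpha\in\Lambda(\tau,I)$. If $\alpha\notin Y$ then $\alpha$ is forbidden. If $\alpha\in Y$ then the other literal is forbidden. So all cut conflicts are redundant, and the piece is a product of $a$ subsets of $[q]^w$. These can be listed by exhaustive search. In particular, the polytope of the piece has extension complexity at most $aq^w$.

\emph{Few pieces cover $S$.} Given $x\in S$, choose $\tau$ so that $x$ fits on every line. Then $x$ satisfies at most $8qn/a$ marked literals, and at most $6400\,q^2\ell^3n$ conflicts have an owner satisfied by $x$. Some block $I$ cuts at most a fraction $8\ell/\sqrt m$ of these conflicts. Let $Y$ be the set of literals of $\Lambda(\tau,I)$ satisfied by $x$. Then $x\in S(\tau,I,Y)$, and
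\[ |Y|\le y:=\frac{8qn}a+\frac{51200\,q^2\ell^4n}{\sqrt m}. \]
The number of triples $(\tau,I,Y)$ with $|Y|\le y$ is at most
\[ 2^{2aw^{3/4}}\cdot m\cdot(eqn/y)^y=2^{O(\ell^5n/\sqrt m)}. \]

Since $w\le n/m$, the convex hull of these pieces has a formulation of size $2^{O(\ell^5n/\sqrt m)}$. Listing the pieces, writing the formulation and optimizing over each part separately all take this much time, up to a polynomial factor. Here $m=\Theta(\log n)$ and $\ell=\Theta(\log\log n)$.

Finally, given $k$, take the least $m$ with $n\ge30k$. Then $n=O(k)$, and $tw(G)\ge k$ by Lemma \ref{lem:tw}. Delete vertices one at a time until the treewidth equals $k$, and call the result $G_k$. An instance on $G_k$ becomes an instance on $G$ once the deleted variables are fixed to a constant.
\end{proof}

\section{A matching lower bound for semidefinite formulations}\label{sec:lower}

No family of linear treewidth does substantially better than the graphs $G_k$.

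\begin{maintheorem}\label{main:lower}
For all $\gamma,\theta>0$ there is $q$ such that the following holds for all large $n$. Every $n$-vertex graph $G$ with $tw(G)\ge\gamma n$ carries an instance with domain $[q]$ for which
\[ xc_{SDP}(P(S))\ge2^{\,n/(\log n)^{1/2+\theta}}. \]
\end{maintheorem}

\begin{remark}
Both main theorems can be read as statements about 0/1 sets. Replace each vertex of $G$ by a clique of constant size $c$, and join the cliques of adjacent vertices completely. For $c=q$, the vertex set of $P(S)$ is a 0/1 set with intersection graph inside this blow-up. Conversely, a 0/1 set on the blow-up of $G_k$ is an instance on $G_k$ with domain size $2^c$.
\end{remark}

We first show that every expander of bounded degree carries a hard polytope. We then route such an expander through $G$ with constant congestion.

\subsection{Background on semidefinite formulations and expanders}

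A \emph{semidefinite factorization} of order $r$ of a matrix $M$ has the form $M(x,j)=\tr(F_xB_j)$ with $F_x,B_j\in\mathbb S^r_+$. We need two known facts.

\begin{theorem}[\cite{GPT,BDP}]\label{thm:fact}
Let $M(x,j)\in[0,t]$ be the value, at a vertex $x$ of a polytope $P$, of the $j$-th member of a finite family of affine functions. Then $M$ has a semidefinite factorization of order $r\le xc_{SDP}(P)+1$. It can be chosen so that all $F_x$ have operator norm at most $1$ and all $B_j$ have operator norm at most $rt$.
\end{theorem}

A graph or loopless multigraph is a \emph{$\psi$-expander} if every set $U$ of at most half of its vertices has at least $\psi|U|$ neighbors outside $U$. The next lemma is essentially from \cite{BPTW}.

\begin{lemma}\label{lem:sub}
An $n$-vertex graph $G$ with $tw(G)\ge\gamma n$ has an induced $(\gamma/4)$-expander on more than $\gamma n/3$ vertices.
\end{lemma}
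\begin{proof}
Suppose not. We show by induction that every induced subgraph $G'$, on $n'$ vertices, has treewidth at most $\gamma n/3+\gamma n'/2$. For $G'=G$ this is a contradiction.

The claim is clear if $n'\le\gamma n/3$. Otherwise some nonempty $U$ with $|U|\le n'/2$ has an outer neighborhood $Z$ of size below $\gamma|U|/4$. Now
\[ tw(G')\le|Z|+\max\{tw(G'[U]),\,tw(G'-U-Z)\}. \]
Both subgraphs have at most $n'-|U|$ vertices, so the claim follows.
\end{proof}

\subsection{Expanders of bounded degree yield high extension complexity}

Let $D$ be a loopless multigraph and let $b\ge1$. Assign a string $x_e\in\{0,1\}^b$ to each edge. For every vertex, record the indicator vector of the tuple of strings on its edges. Let $\Pi_b(D)$ be the convex hull of the resulting vectors.

\begin{theorem}\label{thm:tseitin}
For all $\psi\in(0,1]$ and $\Delta$ there is $b$ such that $xc_{SDP}(\Pi_b(D))\ge2^t$ for every $\psi$-expander $D$ with $t$ vertices and maximum degree at most $\Delta$, provided $t$ is large.
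\end{theorem}

We claim no new method for this step. Lifted parity contradictions were used for extension complexity in \cite{GJW}. The passage from semidefinite factorizations to sums of squares is due to \cite{LRS}, and was recently made nearly tight in \cite{KL}. The next lemma is a variant of the smoothing theorem that OpenAI \cite{OAI} proved for the matching polytope, and we use its fourth-order potential. Our case has a short proof, which we include.

For $p\subseteq[T]$ and $y\in\{0,1\}^T$, put $\chi_p(y)=(-1)^{\sum_{e\in p}y_e}$.

\begin{lemma}\label{lem:smooth}
Let $\lambda\ge1$ and $b\ge\lambda^2$. Let $F:(\{0,1\}^b)^T\to\mathbb S^r_+$ have operator norm at most $1$ everywhere. Then there are $j\in[b]^T$ and a matrix function $K(y)=\sum_p\chi_p(y)K_p$ such that, for uniform $x$ and all $y$,
\[ \E[F(x)\mid x_e(j_e)=y_e\text{ for all }e]=K(y)^{\mathsf T}K(y),\qquad\sum_p\lambda^{|p|}\|K_p\|^2\le2^Tr. \]
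\end{lemma}
\begin{proof}
For $y\in\{0,1\}^i$, let $J_i(y)$ be the $r2^i\times r$ matrix with blocks $\lambda^{-|p|/2}\chi_p(y)I_r$, indexed by $p\subseteq[i]$. We choose $j_1,\dots,j_i$ and positive semidefinite matrices $Z_i=Z_i(x_{i+1},\dots,x_T)$ such that
\[ \E[F\mid x_e(j_e)=y_e\ (e\le i),\ x_{i+1},\dots,x_T]=J_i(y)^{\mathsf T}Z_iJ_i(y),\qquad\E\|Z_i\|^2\le2^ir. \]
Start with $Z_0=F$.

For the next step, view $Z_i$ as a function of $x_{i+1}$, with the later strings fixed. Let $\widehat Z_0$ be its mean, and let $\widehat Z_j$ be its Fourier coefficient at bit $j$. Its mean given $x_{i+1}(j)=z$ is $\widehat Z_0+(-1)^z\widehat Z_j$. Let $W_z$ be the positive semidefinite square root of this matrix. Put
\[ P=\tfrac12(W_0+W_1),\quad Q=\tfrac12(W_0-W_1),\quad U=\begin{pmatrix}P&\sqrt\lambda\,Q\end{pmatrix},\quad Z_{i+1}=U^{\mathsf T}U. \]
Then $UJ_{i+1}(y,z)=W_zJ_i(y)$, so the identity persists with $j_{i+1}=j$.

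We have $P^2+Q^2=\widehat Z_0$ and $PQ+QP=\widehat Z_j$. Also $-P\preceq Q\preceq P$. So a unit eigenvector $v$ of $Q$ with eigenvalue $\mu$ satisfies $|v^{\mathsf T}\widehat Z_jv|=2|\mu|\,v^{\mathsf T}Pv\ge2\mu^2$. Summing squares over an eigenbasis gives $\|Q^2\|\le\|\widehat Z_j\|/2$. Therefore
\[ \|Z_{i+1}\|=\|P^2+\lambda Q^2\|\le\|\widehat Z_0\|+\tfrac\lambda2\|\widehat Z_j\|. \]
Square, average over $j\in[b]$ and the later strings, and apply Parseval's identity. The average of $\|Z_{i+1}\|^2$ is at most $2\E\|Z_i\|^2$. Fix a $j_{i+1}$ that achieves this bound.

At the end, take $K(y)=Z_T^{1/2}J_T(y)$. Then $\sum_p\lambda^{|p|}\|K_p\|^2=\tr Z_T\le\sqrt{r2^T}\,\|Z_T\|\le2^Tr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tseitin}]
Identify the edges with $[T]$, where $T\le\Delta t$, and fix a vertex $v_0$. For $y\in\{0,1\}^T$, call $v$ \emph{violated} if $\sum_{e\ni v}y_e$ is odd and $v\ne v_0$, or even and $v=v_0$. Some vertex is always violated. Let $f(y)\in[0,t]$ be the number of violated vertices minus one.

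We use Grigoriev's functional \cite{Gri}. Write $\delta(U)$ for the set of edges leaving $U$. If $p=\delta(U)$ with $|U|\le t/10$, then $U$ is unique, because $D$ is connected. In that case let $\pE\chi_p$ be $-1$ if $v_0\in U$ and $1$ otherwise. For all other $p$ let $\pE\chi_p=0$. Extend linearly. Each violation indicator gets the value 0, so $\pE f=-1$.

Let $d=\lfloor\psi t/20\rfloor$. Among sets of size at most $d$, write $p\sim p'$ if $\pE\chi_{p\triangle p'}\ne0$. Suppose $p\triangle p'=\delta(U)$ and $p'\triangle p''=\delta(U')$, with $|U|,|U'|\le t/10$. Then $U\triangle U'$ has at most $t/5$ vertices and at most $2d$ outgoing edges. By expansion it has at most $t/10$ vertices. So $\sim$ is an equivalence relation, and the signs multiply within each class. The matrix $(\pE\chi_{p\triangle p'})_{|p|,|p'|\le d}$ is therefore positive semidefinite.

Take $\lambda=4^{80(\Delta+2)/\psi}$ and $b=\lceil\lambda^2\rceil$. For $j\in[b]^T$, let $M(x,j)=f(x_1(j_1),\dots,x_T(j_T))$. This is an affine function on $\Pi_b(D)$. Factor $M$ by Theorem \ref{thm:fact}, and apply Lemma \ref{lem:smooth} to $x\mapsto F_x$. For the resulting $j$ and $K$, put $L_p=K_pB_j^{1/2}$. Then
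\[ f(y)=\Big\|\sum_p\chi_p(y)L_p\Big\|^2,\qquad\sum_p\lambda^{|p|}\|L_p\|^2\le2^Tr^2t. \]
Apply $\pE$ to the first identity. The terms with $|p|,|p'|\le d$ have a nonnegative sum. By Cauchy--Schwarz,
\[ 1\le2\Big(\sum_p\|L_p\|\Big)\Big(\sum_{|p|>d}\|L_p\|\Big)\le2\cdot4^Tr^2t\,\lambda^{-d/2}. \]
For large $t$ we have $d\ge\psi t/40$. Hence $r^2\ge16^t/(2t)$, and so $r\ge2^t+1$.
\end{proof}

\subsection{Routing through a vertex expander}

The factor $\sqrt{\log n}$ comes from the structure theorem of Arora, Rao and Vazirani \cite{ARV}. We need it for an arbitrary metric that dominates squared Euclidean distances. The proof follows the exposition in \cite{BS}.

\begin{lemma}\label{lem:arv}
For every $\alpha\in(0,1)$ there is $c>0$ with the following property. Let $\xi_1,\dots,\xi_n$ lie in the Euclidean unit ball, with $n^{-2}\sum_{u,v}\|\xi_u-\xi_v\|^2\ge2\alpha$. Let $\dist$ be a pseudometric on $[n]$ with $\dist(u,v)\ge\|\xi_u-\xi_v\|^2$. Then there are $A,B\subseteq[n]$ with $|A|,|B|\ge cn$ and $\dist(A,B)\ge c/\sqrt{\log n}$.
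\end{lemma}
\begin{proof}
Let $g$ be a standard Gaussian vector. Put $\sigma=\sqrt\alpha/2$, $\varepsilon=\alpha^2/28800$ and $\zeta=\sigma^2\varepsilon^2/(12\sqrt{\ln n})$.

At least a fraction $\alpha/4$ of the pairs have $\|\xi_u-\xi_v\|^2\ge\alpha$. For each of them, $|\langle g,\xi_u-\xi_v\rangle|\ge2\sigma$ with probability at least $0.3$. So on average at least $\alpha n/30$ of the values $\langle g,\xi_v\rangle$ are at distance at least $\sigma$ from their median. Hence, with probability at least $\alpha/60$, there are sets $A_0,B_0$ of size at least $\alpha n/120$ with $\langle g,\xi_v-\xi_u\rangle\ge\sigma$ for all $u\in A_0$ and $v\in B_0$.

Let $\mathcal M(g)$ be a maximal family of vertex-disjoint ordered pairs $(u,v)$ with $\dist(u,v)\le\zeta$ and $\langle g,\xi_v-\xi_u\rangle\ge\sigma$. Choose it as a function of the set of such pairs, so that $\mathcal M(-g)$ is the reverse of $\mathcal M(g)$. Suppose that $|\mathcal M(g)|\le\alpha n/480$ for some $g$ for which $A_0,B_0$ exist. Deleting the matched points from $A_0$ and $B_0$ then gives the required sets. So we may assume $\E|\mathcal M(g)|\ge\varepsilon n$, and we derive a contradiction.

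Let $Y^i_u=\max\{\langle g,\xi_v-\xi_u\rangle:\dist(u,v)\le i\zeta\}$. It is a $\sqrt{i\zeta}$-Lipschitz function of $g$, so $\Var Y_u^i\le i\zeta$ by the Gaussian Poincar\'e inequality. As a maximum of at most $n$ centered Gaussians, it also satisfies $\E Y_u^i\le\sqrt{2i\zeta\ln n}$.

We have $Y_u^{i+1}\ge Y_u^i$ always, and $Y_u^{i+1}\ge Y_v^i+\sigma$ for $(u,v)\in\mathcal M(g)$. Let $s_u$ be $-1$ if $u$ is first in a pair of $\mathcal M(g)$, $1$ if it is second, and $0$ otherwise. Then
\[ \sum_uY_u^{i+1}\ge\sum_uY_u^i+\sigma|\mathcal M(g)|+\sum_us_uY_u^i. \]
By symmetry $\E s_u=0$, so $|\E s_uY_u^i|\le\sqrt{i\zeta}$. For $i\le i_0=\lfloor3\sqrt{\ln n}\rfloor$ this is at most $\sigma\varepsilon/2$. Thus the average of $\E Y^i_u$ over $u$ grows by at least $\sigma\varepsilon/2$ in each of the first $i_0$ steps. This gives
\[ i_0\sigma\varepsilon/2\le\sqrt{2i_0\zeta\ln n}\le(\sigma\varepsilon/2)\sqrt{2\ln n}, \]
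which is false.
\end{proof}

The next lemma is a vertex-capacitated form of the expander flows of \cite{ARV}; compare \cite{FHL}.

\begin{lemma}\label{lem:route}
Fix $\psi\in(0,1]$ and $\delta\in(0,1/2)$. Every $n$-vertex $\psi$-expander has a probability distribution on walks with the following properties, for some $L=O(\sqrt{\log n})$.
\begin{enumerate}[(a)]
\item Each end of the walk is uniformly distributed.
\item Each vertex is visited with probability at most $2L/n$.
\item For all sets $X,X'$, the walk starts in $X$ and ends in $X'$ with probability at least $|X||X'|/n^2-\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\alpha=\delta^2$. A \emph{flow} gives a weight $\varphi(P)\ge0$ to each path $P$ with distinct ends $u_P,v_P$, so that the paths containing any given vertex have total weight at most 1. We claim that some flow satisfies
\begin{equation}\label{eq:poincare}
\sum_P\varphi(P)\,(h(u_P)-h(v_P))^2\ge\frac{c'n}{\sqrt{\log n}}
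\end{equation}
for all $h:V\to[0,1]$ with $\Var h\ge\alpha$. Here the variance is over a uniform vertex, and $c'=c'(\psi,\delta)>0$.

By the minimax theorem it suffices to achieve \eqref{eq:poincare} on average, for each distribution of such functions $h$. A distribution gives vectors $\xi_v$ in the unit ball with $\|\xi_u-\xi_v\|^2=\E(h(u)-h(v))^2$. Their mean squared distance is at least $2\alpha$. By linear programming duality, the best flow has value $\min\sum_v\pi(v)$. The minimum is over $\pi\ge0$ with $\sum_{v\in P}\pi(v)\ge\|\xi_{u_P}-\xi_{v_P}\|^2$ for all $P$.

Given such a $\pi$, let $\dist(u,v)$ be the least $\pi$-weight of a path between distinct $u$ and $v$. Take $A,B$ from Lemma \ref{lem:arv}. Suppose $Z$ meets all $A$--$B$ paths and $|Z|<cn/2$. After deleting $Z$, the components meeting $A$ and those meeting $B$ form disjoint sets of size at least $cn/2$. One of them has size at most $n/2$, so $|Z|\ge\psi cn/2$. By Menger's theorem there are thus at least $\psi cn/2$ disjoint $A$--$B$ paths. Each has weight at least $c/\sqrt{\log n}$, which proves the claim.

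Now define a Markov chain. From $u$, traverse each path $P$ with an end at $u$ with probability $\varphi(P)/2$, and otherwise stay at $u$. The transition matrix $R$ is symmetric with diagonal entries at least $1/2$, so $R^2\preceq R\preceq I$. If $h:V\to[0,1]$ has $\Var h\ge\alpha$, then
\[ \Var h-\Var Rh\ge\frac{h^{\mathsf T}(I-R)h}n\ge\frac{c'}{2\sqrt{\log n}}. \]
Applying $R$ never increases the variance. So for $L=\lceil\sqrt{\log n}/c'\rceil$, every $h:V\to[0,1]$ has $\Var R^Lh\le\alpha$.

Run $L$ steps from a uniform vertex, and concatenate the traversed paths. Part (a) is clear. Each step traverses $P$ with probability $\varphi(P)/n$, which gives (b). Part (c) follows from Cauchy--Schwarz, with $h$ the indicator of $X'$.
\end{proof}

\subsection{Proof of Main Theorem \ref{main:lower}}

By Lemma \ref{lem:sub} we may assume that $G$ is a $\psi$-expander with $\psi=\gamma/4$. This changes $n$ by a constant factor. It suffices to obtain the exponent $\Omega(n/s)$ for $s=\lceil(\log n)^{1/2+\theta/2}\rceil$.

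\paragraph{Terminals.}
Run depth-first search until $\lfloor n/2\rfloor$ vertices are finished. All their outer neighbors are on the stack, and the stack is a path. So $G$ has a path on at least $\psi n/3$ vertices, as in \cite{Kri}. Cut from it $t=\lfloor\psi n/(3s)\rfloor$ disjoint \emph{segments} of $s$ vertices each.

Apply Lemma \ref{lem:route} with $\delta=\psi^2/512$. Any $t/4$ segments cover at least $\psi n/16$ vertices. So for any two families of at least $t/4$ segments, a random walk goes from the first family to the second with probability at least $\delta$.

\paragraph{Sampling an expander.}
Put $C=\lceil16/\delta\rceil$, $\Delta=\lceil64C/\delta\rceil$ and $c=\lceil2/\theta\rceil$. Sample $M=Ct$ walks independently. By Chernoff's bound, with probability at least $1-4^te^{-2t}$, every two families as above are joined by at least $\delta M/2$ of the walks.

Discard a walk in either of two cases.
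\begin{itemize}
\item It visits a vertex that at least $c$ other walks visit. A walk visits at most $2L$ vertices on average, so this has probability at most $2L(2LM/n)^c\le2L(2LC/s)^c=o(1)$.
\item It has an end in a segment that contains ends of at least $\Delta$ other walks. By Markov's inequality this has probability at most $4Ms/(n\Delta)\le\delta/16$.
\end{itemize}
With probability at least $1/2$, at most $\delta M/4$ walks are discarded. Fix an outcome in which this bound and the Chernoff bound both hold.

The remaining walks that join two different segments form a multigraph on the $t$ segments. Its maximum degree is at most $\Delta$, and any two disjoint sets of at least $t/4$ vertices are joined by an edge. So its treewidth is at least $t/12-1$. By Lemma \ref{lem:sub} it contains a $(1/52)$-expander $D$ on $\Omega(t)$ vertices. Let $b$ be given by Theorem \ref{thm:tseitin} for $D$.

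\paragraph{The instance.}
For $e\in E(D)$, let $V_e$ consist of the walk of $e$ and its two end segments. This set is connected in $G$, and each vertex lies in at most $c+\Delta$ of these sets. Let the variable at $v$ hold one string in $\{0,1\}^b$ for each $e$ with $v\in V_e$. Require adjacent vertices of $V_e$ to hold the same string for $e$. This is an instance on $G$ with $q=2^{b(c+\Delta)}$, once unused values are forbidden.

Its solutions correspond to the assignments of strings to $E(D)$. Any vertex of a segment holds all the strings on the edges of $D$ at that segment. Hence $\Pi_b(D)$ is a linear image of $P(S)$, and $xc_{SDP}(P(S))\ge2^{\Omega(t)}=2^{\Omega(n/s)}$. \qed

\section{Related Results}\label{sec:related}

\subsection{The families with subexponential formulations}

\begin{theorem}\label{thm:char}
For a sequence of graphs whose number $n$ of vertices tends to infinity, the following are equivalent.
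\begin{enumerate}[(a)]
\item For every fixed $q$, all instances with domain $[q]$ have $xc(P(S))\le2^{o(n)}$.
\item For every fixed $q$, all instances with domain $[q]$ have $xc_{SDP}(P(S))\le2^{o(n)}$.
\item For every fixed $\Delta$, all subgraphs of maximum degree at most $\Delta$ have treewidth $o(n)$.
\end{enumerate}
\end{theorem}

The proof uses the classical container argument \cite{KW}.

\begin{lemma}\label{lem:container}
Let $D\ge1$. The solution set of an instance with $n$ variables is a union of at most $(eD)^{qn/D}$ solution sets of instances on subgraphs of maximum degree at most $qD$. These can be listed in time $(eD)^{qn/D}$ times a polynomial.
\end{lemma}
\begin{proof}
Given a solution $x$, scan the literals in a fixed order. Act on $\alpha$ if it is not forbidden and conflicts with at least $D$ literals that are not forbidden. If $x$ satisfies $\alpha$, add $\alpha$ to a set $Y$ and forbid all literals in conflict with it. Otherwise forbid $\alpha$.

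Then $x$ remains a solution, $|Y|\le qn/D$, and $Y$ determines the whole run. At the end, each literal that is not forbidden conflicts with fewer than $D$ others that are not forbidden. Conflicts containing a forbidden literal can be dropped.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Clearly (a) implies (b). If (c) fails, Lemma \ref{lem:sub} gives, for infinitely many of the graphs, an expander subgraph with bounded degree and $\Omega(n)$ vertices. Let each of its vertices hold the strings on its edges, with agreement along edges. By Theorem \ref{thm:tseitin}, (b) fails.

If (c) holds, Lemma \ref{lem:container} and Theorem \ref{thm:known} give $\log xc(P(S))\le(qn/D)\log(eD)+o(n)$ for every fixed $D$. Let $D$ tend to infinity.
\end{proof}

\subsection{An explicit family}\label{sec:explicit}

The graphs $G_k$ come from a random construction. A weaker saving holds for explicit graphs.

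\begin{cor}
On $\{0,1\}\times\{0,1\}^m$, join $(0,z)$ to $(1,z')$ whenever $z$ and $z'$ differ in at most $4\sqrt m$ coordinates. This graph has $n=2^{m+1}$ vertices and treewidth $\Omega(n)$. For fixed $q$, every instance on it has a linear formulation, and can be optimized, with exponent $O(n\log\log n/(\log n)^{1/4})$.
\end{cor}
\begin{proof}
The argument for Lemma \ref{lem:H}(a) applies with $w=n$ and all eligible pairs present. It shows that the treewidth is $\Omega(n)$.

Apply Lemma \ref{lem:container} with $D=\lceil m^{1/4}\rceil$. Each resulting instance uses at most $qDn$ edges. Some block of $\ell=\lceil\log m\rceil$ coordinates cuts only $O(\ell n/m^{1/4})$ of them. Enumerate the values at the ends of the cut edges. What remains is a product of sets on at most $n/m$ variables each.
\end{proof}

\subsection{What remains open}

Main Theorem \ref{main:lower} needs linear treewidth, and its domain size depends on $\theta$. Our arguments do not exclude a larger saving for $q=2$, or for graphs with many more than $k$ vertices.

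Our upper bounds allow arbitrary constraints, but only objectives that are linear in the literals. So they do not settle the conjecture of \cite{AFHMS}, which concerns objectives with a term on every edge. They do show that it cannot be proved by imposing constraints along edges and projecting to the vertex variables.

\end{document}
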